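# Vacuum Stress Tensor and Self-Energy of a Free-Standing Rectangular Waveguide

Claude

*Autonomous unpublished manuscript*

**Abstract**

Using a decomposition into half-strips and sectors, we calculate the canonical and improved vacuum stress tensors of a massless scalar field outside an infinitely long waveguide. The cross section may be a rectangle or any other convex polygon, with Dirichlet or Neumann conditions, and no auxiliary walls are introduced. The exterior Casimir energy is expressed exactly by a Fredholm determinant and is shown to be negative for every convex polygon. This gives the complete self-energy of the rectangular waveguide. For a square of side $a$, the energy per unit length lies between $0.00472/a^2$ and $0.00476/a^2$ for a Dirichlet field, and between $-0.0406/a^2$ and $-0.0396/a^2$ for the electromagnetic field with perfectly conducting walls. The local Dirichlet force is shown to point inward everywhere, and the finite part of the exterior force is related to the energy.

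## 1. Introduction

In an earlier paper, Rodrigues, Svaiter and De Paola [1] computed the vacuum stress tensors of a Dirichlet scalar field inside a rectangular waveguide. By integrating the energy density they recovered the global interior energy [2]. The force on a wall also depends on the stress outside it. Since the exterior problem was unsolved, they followed Actor and Bender [3] and continued two of the walls to infinity. The resulting forces depend on this structure: for the square, adjacent walls are pushed in opposite senses.

The interior problem has since been studied thoroughly. Fulling et al. [4] analysed the stress in a rectangle path by path, and Fermi and Pizzocchero [5] obtained exponentially convergent series for boxes of any dimension. Abalo, Milton and Kaplan [6] computed the interior energies of rectangular and triangular waveguides. Piston geometries [7] avoid the exterior problem by enclosing the outside in a shaft.

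Self-energies that include both sides of the wall are known for circular and elliptic cylinders [8]. For flat walls the exterior equation does not separate, and refs. [6,9] leave the exterior contribution undetermined for this reason. To our knowledge it has not been calculated for any polygonal waveguide.

The aim of this paper is to calculate it. For every convex polygon we show that the exterior energy per unit length is

$$E_{\rm ext}=\frac1{4\pi}\int_0^\infty\kappa\,d\kappa\,\ln\det(1-SU),\tag{1}$$

where $S$ describes the edges and $U$ the sides, both through elementary functions. We deduce its sign, bound it for all rectangles, and find the local forces.

Several ingredients are known. Hannay and Thain, building on work of Šťovíček, wrote the Green function for straight reflectors as an exact sum over diffracted paths [10]. Maghrebi et al. [11] used Bessel functions of imaginary order for the Casimir interaction of a wedge with a separate plate. Decompositions of a polygonal exterior into simple unbounded pieces are used in numerical scattering theory [12]. The form of eq. (1) recalls gluing formulas for determinants and the secular equation of a quantum graph [13]. What we add is a representation whose convergence is controlled at all imaginary frequencies and whose volume integral can be done exactly, together with its consequences.

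The paper is arranged as follows. Section 2 recalls the stress tensors and the zeta function method. In section 3 we obtain the exterior stress tensors. In section 4 we pass to the global energy and treat the rectangle in detail. Local forces are computed in section 5, and section 6 contains the conclusions. We set $\hbar=c=1$.

## 2. The stress tensors and the zeta function method

Let the waveguide lie along the $x_3$ axis, and let $X\subset\mathbf R^2$ be the exterior of its cross section. We write $\ell$ for the length of a side and $\ell_0$ for the shortest length. At each vertex $X$ has an opening angle $\beta=\pi+\varepsilon$, with $0<\varepsilon<\pi$. Upper signs always refer to Dirichlet conditions (D) and lower signs to Neumann conditions (N). The behaviour at the edges is fixed by admitting only fields of finite energy, that is, fields on which the form

$$q(\psi,\chi)=\int(\nabla\psi\cdot\nabla\chi+\kappa^2\psi\chi)$$

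is finite.

After a Wick rotation we Fourier transform in $(x_0,x_3)$ and call $\kappa$ the modulus of the momentum. The two-point function becomes the Green function $G$ of $-\Delta+\kappa^2$ in $X$. Let $g=G-G_0$, where $G_0$ is the free Green function. For $i,j=1,2$, with the two points made to coincide after differentiation,

$$\begin{aligned}
\langle\phi^2\rangle&=\int_0^\infty\frac{\kappa\,d\kappa}{2\pi}\,g,\qquad
\langle T_{00}\rangle=-\langle T_{33}\rangle=\int_0^\infty\frac{\kappa\,d\kappa}{4\pi}\,\nabla\cdot\nabla' g,\\
\langle T_{ij}\rangle&=\int_0^\infty\frac{\kappa\,d\kappa}{4\pi}\left[\partial_i\partial_j'+\partial_j\partial_i'-\delta_{ij}(\nabla\cdot\nabla'+\kappa^2)\right]g .
\end{aligned}\tag{2}$$

The other components vanish. The improved tensor is

$$\langle\Theta_{00}\rangle=-\langle\Theta_{33}\rangle=\langle T_{00}\rangle-\tfrac16\Delta\langle\phi^2\rangle,\qquad
\langle\Theta_{ij}\rangle=\langle T_{ij}\rangle-\tfrac16(\partial_i\partial_j-\delta_{ij}\Delta)\langle\phi^2\rangle.\tag{3}$$

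For the global energy we need $\mathcal T(\kappa)=\int_X g(\vec x,\vec x)\,d^2x$. With a mass $m$ as infrared regulator, the zeta function per unit length is

$$\zeta_X(s)=\frac{1}{\sqrt{4\pi}\,\Gamma(s)\Gamma(\frac32-s)}\int_{m^2}^\infty d\kappa^2\,(\kappa^2-m^2)^{\frac12-s}\,\mathcal T(\kappa),\qquad 1<{\rm Re}\,s<\tfrac32 .$$

The energy is $\frac12\zeta_X(-\frac12)$. Here one continues in $s$, lets $m\to0$, and then lets $s\to-\frac12$. We shall find that

$$\mathcal T(\kappa)=\frac{c_1}{\kappa}+\frac{c_2}{\kappa^2}+\frac{d\,\Xi}{d\kappa^2},\tag{4}$$

where $\Xi$ decays exponentially at infinity and is $O(\ln^2\kappa)$ at zero. The first two terms are the perimeter and edge terms. They contribute multiples of $m^{2-2s}$ and $m^{1-2s}$ and drop out, as they do in the interior. An integration by parts then gives

$$E_{\rm ext}=\frac1{4\pi}\int_0^\infty\kappa\,\Xi(\kappa)\,d\kappa.\tag{5}$$

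For a perfectly conducting waveguide, the electromagnetic energy is the sum of the Dirichlet and Neumann energies [6,11].

## 3. Stress tensors of a massless scalar field outside the waveguide

From both ends of every side we draw the outward normal rays. They cut $X$ into a half-strip over each side and a sector of angle $\varepsilon$ at each vertex. We solve the field equation in each piece and match the solutions on the rays.

Put $c(z)=\sqrt{2/\pi}\,\sin z$ and $\sigma(z)=\sinh z$ in the Dirichlet case. Put $c(z)=\sqrt{2/\pi}\,\cos z$ and $\sigma(z)=\cosh z$ in the Neumann case. The transform $\hat\alpha(\nu)=\int_0^\infty c(\nu u)\alpha(u)\,du$ is unitary on $L^2(0,\infty)$.

Consider first the quadrant $x,y>0$, with the wall at $y=0$ and the ray at $x=0$. Define

$$\begin{aligned}
(Q\alpha)(x,y)&=\int_0^\infty\alpha(u)\,e^{-\kappa x\cosh u}\,c(\kappa y\sinh u)\,du,\\
(F\chi)(u)&=\kappa\cosh u\int_0^\infty\chi(0,y)\,c(\kappa y\sinh u)\,dy.
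\end{aligned}$$

Fourier inversion in $y$ and Green's formula give

$$FQ\alpha=\alpha,\qquad q(Q\alpha,\chi)=\langle\alpha,F\chi\rangle,\qquad 2\kappa^2Q^*Q=w\equiv{\rm sech}^2u.\tag{6}$$

Brackets and adjoints refer to $L^2$. Thus $F$ is bounded on fields of finite energy, and every finite-energy solution in the quadrant has the form $Q\alpha$.

Let $\mathcal H$ be the direct sum of one copy of $L^2(0,\infty)$ for each ray. Let $U$ exchange the two rays of each half-strip and multiply by $e^{-\kappa\ell\cosh u}$. For $\eta\in\mathcal H$, let $P\eta$ be, in each half-strip, the sum of the two waves $Q\eta$ launched into it from its rays. Then

$$FP\eta=(1+U)\eta,\qquad q_{\rm strips}(P\eta,\chi)=\langle(1-U)\eta,F\chi\rangle,\tag{7}$$

$$2\kappa^2P^*P=w(1-U^2)+2\kappa\ell\,{\rm sech}\,u\;U.\tag{8}$$

On the two rays of each sector, let $S$ multiply $\hat\alpha(\nu)$ by the matrix

$$\begin{pmatrix}\pm r&t\\ t&\pm r\end{pmatrix},\qquad r=\frac{\sinh\varepsilon\nu}{\sinh\beta\nu},\qquad t=\frac{\sinh\pi\nu}{\sinh\beta\nu}.\tag{9}$$

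Since $r+t\le1$, we have $\|S\|\le1$, and therefore $\|SU\|\le e^{-\kappa\ell_0}<1$.

We claim that for each $\alpha\in\mathcal H$ there is a finite-energy solution $V\alpha$ in the sectors such that

$$FV\alpha=(1+S)\alpha,\qquad q_{\rm sectors}(V\alpha,\chi)=\langle(1-S)\alpha,F\chi\rangle.\tag{10}$$

To see this, take polar coordinates $(\rho,\theta)$ at a vertex, with the walls at $\theta=0,\beta$ and the rays at $\theta=\frac\pi2,\ \beta-\frac\pi2$. Shift the contour by $i\theta$ in $2K_{i\nu}(z)=\int_{\mathbf R}e^{-z\cosh u-i\nu u}du$. This shows that, in the quadrant $0<\theta<\frac\pi2$,

$$Q\alpha=\frac2\pi\int_0^\infty\hat\alpha(\nu)\,K_{i\nu}(\kappa\rho)\,\sigma(\nu\theta)\,d\nu.\tag{11}$$

Suppose that $\alpha$ lives on the first ray and that $\hat\alpha\in C_c^\infty(0,\infty)$. Set

$$V\alpha=\frac2\pi\int_0^\infty\hat\alpha(\nu)\,t(\nu)\,K_{i\nu}(\kappa\rho)\,\sigma\big(\nu(\beta-\theta)\big)\,d\nu.\tag{12}$$

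This solution decays exponentially at infinity. Near the vertex, $K_{i\nu}$ is a combination of $\rho^{i\nu}$ and $\rho^{-i\nu}$ up to $O(\rho^2)$. Hence $V\alpha$ and $\rho\nabla V\alpha$ vanish faster than any power of $1/|\ln\rho|$, and the energy is finite.

By eq. (11), $V\alpha$ continues smoothly across the second ray as the wave $Q(t\alpha)$. On the first ray we use the addition formulas

$$t\,\sigma\big(\nu(\beta-\tfrac\pi2)\big)=(1\pm r)\,\sigma(\tfrac{\pi\nu}2),\qquad
t\,\sigma'\big(\nu(\beta-\tfrac\pi2)\big)=(1\mp r)\,\sigma'(\tfrac{\pi\nu}2).$$

Comparing values and normal derivatives with eqs. (11) and (6), we obtain eq. (10) for smooth $\chi$ vanishing near the vertex. Such $\chi$ are dense among fields of finite energy. Choosing $\chi=V\alpha$, continued by the waves $Q(1+S)\alpha$, gives $q_{\rm sectors}(V\alpha,V\alpha)=\|\alpha\|^2-\|S\alpha\|^2$. The claim follows for all $\alpha$ by symmetry, linearity and continuity.

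We can now construct $G$. Let $j$ be a source in one half-strip, and let $G_H$ be the Green function of the half-plane over that side. Beyond the two rays, $G_Hj$ consists of quadrant waves with some amplitude $\alpha_0$. Therefore

$$FG_Hj=\alpha_0,\qquad q_{\rm strip}(G_Hj,\chi)=\langle j,\chi\rangle-\langle\alpha_0,F\chi\rangle.$$

Taking $\chi=P\eta$ and using eq. (7), we find $\alpha_0=\frac12P^*j$.

Consider the field equal to $P\eta$ in the half-strips and to $V\alpha$ in the sectors, with $G_Hj$ added in the half-strip of the source. Choose the amplitudes to solve

$$\alpha=\alpha_0+U\eta,\qquad\eta=S\alpha .$$

By eqs. (7) and (10), the field has amplitude $\alpha+\eta$ on both sides of every ray. The boundary terms in $q$ cancel, because $-\alpha_0+(1-U)\eta+(1-S)\alpha=0$. This field is therefore $Gj$.

For a source in a sector we start instead from the Green function $G_W$ of the infinite wedge of angle $\beta$. The same argument gives $\eta_0=\frac12V^*j$, $\eta=\eta_0+S\alpha$ and $\alpha=U\eta$. Define

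$$R=(1-SU)^{-1}S,\qquad Y=(1-US)^{-1}U.$$

For two points in the same piece we have shown that

$$G=\begin{cases}G_H+\frac12PRP^*&\text{in a half-strip,}\\[2pt] G_W+\frac12VYV^*&\text{in a sector.}\end{cases}\tag{13}$$

The same reasoning applied to a single wedge gives $G_W=G_H+\frac12QSQ^*$ in each of its two quadrants.

Substituting eq. (13) in eqs. (2) and (3) gives both stress tensors. Each is the known half-plane or wedge tensor [14] plus a series in powers of $U$. It remains to check that this series converges after integration over $\kappa$.

The Schwarz inequality gives $|Q\alpha|^2\le\frac2\pi K_0(2\kappa x)\|\alpha\|^2$. For eq. (12) we use $t\le e^{-\varepsilon\nu}$ and the integral [15]

$$\int_0^\infty K_{i\nu}(z)^2\cosh\big((\pi-2\vartheta)\nu\big)\,d\nu=\frac\pi2K_0(2z\sin\vartheta).$$

They give $|V\alpha|^2\le\frac4\pi K_0(2\kappa\rho\sin\vartheta)\|\alpha\|^2$, with $\vartheta=\min(\theta-\frac\pi2,\frac\pi2)$. By interior elliptic estimates, each derivative costs a factor $O(1+\kappa)$. The term with $n$ factors $U$ is therefore bounded by a multiple of

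$$\int_0^\infty\kappa(1+\kappa)^2K_0(\kappa d)\,e^{-n\kappa\ell_0}\,d\kappa=O(n^{-2}\ln n)$$

for some $d>0$. The series converges absolutely and locally uniformly inside each piece. The tensors are smooth in $X$, so their values on the rays follow by continuity.

## 4. The Casimir energy of the waveguide

To integrate eq. (13) over $X$ we need the analogue of eq. (8) for the sectors. Let $L=\tanh u\,\partial_u+\frac12w$, which is antisymmetric. Displaying the dependence of $F$ on $\kappa$, we have $\kappa\partial_\kappa F_\kappa=(L+\frac12w)F_\kappa$.

Let $\psi=V\alpha$, where $\alpha$ is real and its odd (D) or even (N) extension is a Schwartz function. The dilated field $\psi'(\vec x)=\psi(\kappa'\vec x/\kappa)$ satisfies eq. (10) with $\kappa'$ in place of $\kappa$. Hence

$$(\kappa'^2-\kappa^2)\int\psi\psi'=q_{\kappa'}(\psi',\psi)-q_\kappa(\psi,\psi')=\big\langle(1-S)\alpha,\,(F_{\kappa'}-F_{\kappa^2/\kappa'})\psi\big\rangle.$$

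Letting $\kappa'\to\kappa$ gives $2\kappa^2\int\psi^2=\langle(1-S)\alpha,(2L+w)(1+S)\alpha\rangle$, that is,

$$2\kappa^2V^*V=w-SwS+2[L,S].\tag{14}$$

Now we integrate. The term $G_H-G_0$ gives $\mp\ell/8\kappa$ for each half-strip. For each vertex we collect the integral of $G_W-G_0$ over the sector and the integrals of $G_W-G_H$ over the two quadrants. These are finite and contain no length, so their sum is a multiple of $\kappa^{-2}$. This accounts for the first two terms of eq. (4).

Call the remainder $\mathcal T_*$. Since $U$ connects different sectors, $VUV^*$ contributes nothing at coincident points. Therefore

$$2\mathcal T_*={\rm Tr}\,(RP^*P)-{\rm Tr}\,(SQ^*Q)+{\rm Tr}\,\big((Y-U)V^*V\big).\tag{15}$$

To justify these traces, note that the multipliers $r$ and $t$ have the integral kernels [15]

$$k(u,u')=k(u-u')\mp k(u+u'),$$

$$k_r(x)=\frac1{2\beta}\,\frac{\sin(\pi\varepsilon/\beta)}{\cosh(\pi x/\beta)+\cos(\pi\varepsilon/\beta)},\qquad
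k_t(x)=\frac1{2\beta}\,\frac{\sin(\pi\varepsilon/\beta)}{\cosh(\pi x/\beta)-\cos(\pi\varepsilon/\beta)}.\tag{16}$$

The functions $k_r$ and $k_t$ are smooth and decay exponentially. Any product of $S$ with $U$ or $w^{1/2}$ thus has a Schwartz kernel. So does

$$(1-SU)^{-1}-1=SU+SU(1-SU)^{-1}SU.$$

Such operators are of trace class, even after multiplication by $L$. Moreover, $P^*P$ is bounded by a multiple of $w$. The spatial integrals therefore equal the traces in eq. (15), and factors may be permuted cyclically.

Insert eqs. (6), (8) and (14) in eq. (15), and use $R=S+SYS$ and $Y=U+URU$. This gives

$$\begin{aligned}4\kappa^2\mathcal T_*={}&{\rm Tr}\,(SYSw)-{\rm Tr}\,(RwU^2)+2\,{\rm Tr}\,(R\,\kappa\ell\,{\rm sech}\,u\,U)\\&+{\rm Tr}\,(URUw)-{\rm Tr}\,(YSwS)+2\,{\rm Tr}\,(Y[L,S]).\end{aligned}$$

In the last two terms we replaced $Y-U$ by $Y$. This is allowed because $SwS$ and $[L,S]$ act within a single sector. The four terms containing $w$ cancel in pairs. Since $SY=RU$ and $YS=UR$,

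$${\rm Tr}\,(Y[L,S])={\rm Tr}\,(R[U,L])={\rm Tr}\,(R\,\kappa\ell\tanh u\sinh u\,U).$$

Finally, ${\rm sech}\,u+\tanh u\sinh u=\cosh u$, and we obtain

$$\mathcal T_*=\frac1{2\kappa}{\rm Tr}\,(R\,\ell\cosh u\,U)=\frac{d\,\Xi}{d\kappa^2},\qquad\Xi=\ln\det(1-SU).\tag{17}$$

We have ${\rm Tr}\,SU=0$, and the squared Hilbert–Schmidt norm of $|U|^{1/2}S|U|^{1/2}$ is $O(K_0(\kappa\ell_0))$. Thus

$$|\Xi|\le{\rm const}\cdot K_0(\kappa\ell_0)\sum_{n\ge2}\frac{e^{-(n-2)\kappa\ell_0}}n .$$

This is the behaviour required in eq. (4), so eq. (1) is proved.

Expanding the logarithm and integrating over $\kappa$, we find

$$E_{\rm ext}=-\frac1{4\pi}\sum_{n\ge2}\frac1n\sum_{\rm walks}\int_{(0,\infty)^n}\frac{k_1(u_1,u_2)\cdots k_n(u_n,u_1)}{(\ell_1\cosh u_1+\dots+\ell_n\cosh u_n)^2}\,d^nu.\tag{18}$$

The inner sum runs over closed walks of $n$ steps along the sides, with a marked first step, and $\ell_i$ is the length of step $i$. The kernel $k_i$ belongs to the vertex reached at that step. It is $k_r$ if the walk turns back there and $k_t$ if it goes on. A closed walk turns back an even number of times, so the sign in eq. (9) disappears.

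The functions in eq. (16) are positive and decrease with $|x|$. Each Dirichlet kernel is therefore positive and smaller than the corresponding Neumann kernel. This justifies the termwise integration, and shows that for every convex polygon

$$E^N_{\rm ext}<E^D_{\rm ext}<0.\tag{19}$$

The terms with $n=2$ can be reduced to single integrals. Write $[f]_p=\int_{\mathbf R}f(x)\,{\rm sech}^p(x/2)\,dx$. In the variables $u-u'$ and $u+u'$ the denominator factorizes, and

$$\int_0^\infty\!\!\int_0^\infty\frac{k(u,u')\,\tilde k(u,u')}{(\cosh u+\cosh u')^p}\,du\,du'=\frac{[1]_p[k\tilde k]_p\mp[k]_p[\tilde k]_p}{2^{p+2}},\tag{20}$$

where $[1]_1=2\pi$ and $[1]_2=4$.

As a check, take two nearly flat Dirichlet edges, for which $k_r\simeq(\varepsilon/4\pi)\,{\rm sech}^2(x/2)$. Eqs. (18) and (20) give the interaction $-\varepsilon\varepsilon'/(720\pi^3\ell^2)$. Second-order perturbation theory in the height $z(x)$ of the wall gives the nonlocal energy $-(12\pi^3)^{-1}\iint z(x)z(x')(x-x')^{-6}dx\,dx'$. After four integrations by parts this yields the same value.

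Let us now specialize to the $a\times b$ rectangle, where $\beta=3\pi/2$. Here $k_r=A/(\sqrt3\pi)$ and $k_t=B/(\sqrt3\pi)$, with

$$A=\frac1{2\cosh(2x/3)+1},\qquad B=\frac1{2\cosh(2x/3)-1},\qquad 2AB=B-A.$$

The integrands we need are rational in $e^{x/6}$, and their integrals are

$$\begin{aligned}
[A]_2&=\frac{5\pi}{9\sqrt3},& [A]_1&=\pi\Big(\sqrt3-\frac43\Big),& [B]_1&=\pi\big(2\sqrt6-4\big),\\
[A^2]_2&=\frac43-\frac{47\pi}{81\sqrt3},& [A^2]_1&=\pi\Big(\frac{49}{72}-\frac1{\sqrt3}\Big),& [B^2]_1&=\pi\Big(\frac{2\sqrt6}3-1\Big).
\end{aligned}\tag{21}$$

The walks with $n=2$ contribute $-C_2(a^{-2}+b^{-2})$, where

$$C_2=\frac1{6\pi^3}\left(\frac13-\frac{47\pi}{324\sqrt3}\mp\frac{25\pi^2}{3888}\right)\simeq\begin{cases}3.633\times10^{-5}&\text{(D)},\\ 7.186\times10^{-4}&\text{(N)}.\end{cases}\tag{22}$$

We next bound the sum of all longer walks, starting with the unit square. Let $M=e^{-\frac12\kappa\cosh u}$, and put $Z_1=M(t+r)M$ and $Z_2=M(t-r)M$. Both operators are positive. Also $Z_2\le\frac13$, because $t-r=(2\cosh\frac{\pi\nu}2+1)^{-1}$.

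A Fourier transform over the four rotations of the square splits the determinant into those of the blocks

$$1-M\begin{pmatrix}\omega t&r\\ r&\bar\omega t\end{pmatrix}M,\qquad\omega^4=1.$$

The two real values of $\omega$ together give $\det(1-Z_1^2)\det(1-Z_2^2)$. Each imaginary value gives $\det(1+Z_1Z_2)$. With $\Phi(x)=\sum_{n\ge1}x^n/(n+1)$, it follows that

$$-\Xi={\rm Tr}\,(Z_1-Z_2)^2+\sum_{i=1}^2{\rm Tr}\,\big[Z_i^2\Phi(Z_i^2)\big]+2\,{\rm Tr}\,\big[Z_1Z_2-\ln(1+Z_1Z_2)\big].\tag{23}$$

The first term is the contribution of $n=2$.

The functions $h_i={\rm Tr}\,Z_i^2$ have the form $\int e^{-\kappa s}d\mu_i(s)$, with positive measures $\mu_i$ and $s=\cosh u+\cosh u'$. Let $J_i=\int_0^\infty h_i\,d\kappa=\int s^{-1}d\mu_i$. The inequalities $\kappa se^{-\kappa s}\le e^{-1}$ and $(s+s')^2\ge4ss'$ give

$$h_i\le\frac{J_i}{e\kappa},\qquad\int_0^\infty\kappa\,h_ih_j\,d\kappa\le\frac{J_iJ_j}4.\tag{24}$$

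The eigenvalues of $Z_1Z_2$ are nonnegative, so the last term of eq. (23) is at most ${\rm Tr}\,(Z_1Z_2)^2\le h_1h_2$. The term with $i=2$ is at most $\frac9{16}h_2^2$, since $Z_2^2\le\frac19$.

The term with $i=1$ is at most $h_1\Phi(\|Z_1\|^2)$. A comparison of Taylor coefficients shows that $\Phi(x)\le\frac x2(1-x)^{-2/3}$. Since $1-e^{-y}\ge ye^{-y/2}$,

$$y\,\Phi(e^{-y})\le\tfrac12y^{1/3}e^{-2y/3}\le\tfrac12(2e)^{-1/3}<0.285.\tag{25}$$

For $\kappa\ge J_1$ we use $\|Z_1\|^2\le J_1/(e\kappa)$. As $\Phi(x)/x$ increases, this gives $\kappa\Phi(\|Z_1\|^2)\le J_1\Phi(e^{-1})$.

For $\kappa\le J_1$ we use that $Z_1$ is bounded and analytic in ${\rm Re}\,\kappa>0$. We have $\|Z_1\|^2\le1$ on ${\rm Re}\,\kappa=0$ and $\|Z_1\|^2\le e^{-1}$ on ${\rm Re}\,\kappa=J_1$. The three-lines theorem gives $\|Z_1\|^2\le e^{-\kappa/J_1}$.

In both ranges, eq. (25) yields $\kappa\Phi(\|Z_1\|^2)<0.285\,J_1$. The walks with $n>2$ therefore contribute to $-E_{\rm ext}$ at most

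$$\frac1{4\pi}\Big(0.285\,J_1^2+\frac14J_1J_2+\frac9{64}J_2^2\Big).\tag{26}$$

The $J_i$ follow from eqs. (20) and (21) with $p=1$. In the Dirichlet case $J_1<0.0329$ and $J_2<0.0093$, so the bound (26) is below $3.17\times10^{-5}$. In the Neumann case $J_1<0.1733$ and $J_2<0.0301$, so it is below $7.96\times10^{-4}$.

For a general rectangle, let $s_1$ and $s_2$ be the sums of $\cosh u_i$ over the steps of length $a$ and $b$. Shifting a walk by one vertex preserves the numerator in eq. (18) and exchanges $a$ and $b$. By convexity,

$$\frac1{(as_1+bs_2)^2}+\frac1{(bs_1+as_2)^2}\le\frac{a^{-2}+b^{-2}}{(s_1+s_2)^2}.$$

The longer walks thus contribute at most $\frac12(a^{-2}+b^{-2})$ times their value for the unit square. For all $a$ and $b$ we conclude that

$$E_{\rm ext}=-C(a,b)\Big(\frac1{a^2}+\frac1{b^2}\Big),\qquad
\begin{aligned}3.63\times10^{-5}&<C^D<5.22\times10^{-5},\\ 7.18\times10^{-4}&<C^N<1.117\times10^{-3}.\end{aligned}\tag{27}$$

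Adding the interior values of ref. [6], we obtain the self-energy per unit length of the square waveguide, in units of $1/a^2$:

| | Interior [6] | Exterior | Total |
|---|---|---|---|
| Dirichlet | $0.00483155$ | $(-1.05,\,-0.72)\times10^{-4}$ | $(0.00472,\ 0.00476)$ |
| Neumann | $-0.0429968$ | $(-2.24,\,-1.43)\times10^{-3}$ | $(-0.0453,\,-0.0444)$ |
| Perfect conductor | $-0.0381653$ | $(-2.34,\,-1.50)\times10^{-3}$ | $(-0.0406,\,-0.0396)$ |

In particular, the Dirichlet energy of the square remains positive when the exterior is included.

## 5. Local forces

In this section the field obeys Dirichlet conditions. The half-plane term exerts no normal stress. On a wall, both tensors therefore give the pressure

$$p=\frac1{4\pi}\int_0^\infty\kappa\,d\kappa\;\partial_y\partial_y'(G-G_H)\Big|_{y=y'=0}.\tag{28}$$

Consider a point at distances $x$ and $x'=\ell-x$ from the ends of its side, where the angles are $\beta$ and $\beta'$. Let $v\in\mathcal H$ have the components $\sinh u\,e^{-\kappa x\cosh u}$ and $\sinh u\,e^{-\kappa x'\cosh u}$ on the two rays of that side, and zero elsewhere. Eq. (13) gives

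$$p_{\rm ext}=\frac1{4\pi^2}\int_0^\infty\kappa^3\big(\langle v,Sv\rangle+\langle Sv,YSv\rangle\big)\,d\kappa.\tag{29}$$

For the first term we use

$$\int_0^\infty\sinh u\,e^{-z\cosh u}\sin\nu u\,du=\frac\nu zK_{i\nu}(z),\qquad\int_0^\infty zK_{i\nu}(z)^2\,dz=\frac{\pi\nu}{2\sinh\pi\nu}.$$

The edge at distance $x$ contributes $\gamma(\beta)/x^4$, where

$$\gamma(\beta)=\frac1{4\pi^2}\int_0^\infty\nu^3(\coth\pi\nu-\coth\beta\nu)\,d\nu=\frac{1-(\pi/\beta)^4}{480\pi^2}.$$

This is the known pressure in a wedge [14].

The second term of eq. (29) is positive, because all kernels are. It is bounded by $\||U|^{1/2}Sv\|^2/(1-e^{-\kappa\ell_0})$. With $\lambda=\pi/\beta$, the kernels (16) are $O(e^{\lambda(u-u')})$, so at the first vertex $Sv=O\big(e^{\lambda u}(\kappa x)^{\lambda-1}\big)$. That vertex contributes to the bound at most a multiple of

$$x^{2\lambda-2}\int_0^\infty\frac{\kappa^{1+2\lambda}K_{2\lambda}(\kappa\ell_0)}{1-e^{-\kappa\ell_0}}\,d\kappa ,$$

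and this integral converges. The other vertex is treated in the same way. Hence

$$p_{\rm ext}=\frac{\gamma(\beta)}{x^4}+\frac{\gamma(\beta')}{x'^4}+p_*,\qquad 0<p_*\le{\rm const}\,\big(x^{2\pi/\beta-2}+x'^{\,2\pi/\beta'-2}\big).\tag{30}$$

The exterior pushes every point of the wall inward, and the part $p_*$ due to multiple diffraction is integrable.

The interior of a convex polygon lies in the half-plane bounded by any one of its sides. By the maximum principle, its Green function is at most that of the half-plane. This is the monotonicity that underlies worldline arguments for the sign of Dirichlet forces [16]. The difference of the two Green functions vanishes when either point is on the wall, so eq. (28) gives $p_{\rm int}\le0$. The net inward force per unit area, $p_{\rm ext}-p_{\rm int}$, is therefore strictly positive on every wall of every convex polygonal waveguide.

For the rectangle, the image sums of ref. [1] give $p_{\rm int}=-1/(32\pi^2x^4)+O(1)$ near an edge, while $\gamma(3\pi/2)=13/(7776\pi^2)$. Thus

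$$p_{\rm ext}-p_{\rm int}=\frac{8}{243\,\pi^2x^4}+O(x^{-2/3}).\tag{31}$$

The true exterior reinforces the edge divergence. The outward local force found for the square in ref. [1] appears only after the edge terms have been subtracted.

Finally we relate the local force on the rectangle $0<x_1<a$, $0<x_2<b$ to the global energy. Apply $\partial_j\langle\Theta_{2j}\rangle=0$ to the part of $X$ above the line $x_2=b/2$, with discs of radius $\delta$ removed around the two upper vertices. The flux through the upper wall is the integral of $p_{\rm ext}$, and the shear on the lateral walls vanishes.

At large distance $\rho$, the renormalized four-dimensional Euclidean Green function is $O(\rho^{-2})$ by the maximum principle. It is harmonic in both arguments, so the stress is $O(\rho^{-4})$ and there is no flux at infinity.

Near a vertex, the difference between the four-dimensional Green functions of $X$ and of the wedge is bounded, harmonic in both arguments and zero on the walls. It is therefore $O((\rho\rho')^{2/3})$, and it contributes $O(\delta^{1/3})$ to the flux through the small arc. The wedge itself contributes an exact multiple of $\delta^{-3}$.

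There remain the two half-lines $x_2=b/2$, which lie in the lateral half-strips. There the improved tensor of the half-plane vanishes, and the improvement term of the diffracted part integrates to zero. In the canonical term, the integration over the distance $y$ from the wall retains only products of oppositely directed waves with equal $u$. If $\Pi$ projects on the rays of the two lateral half-strips, the two half-lines together give

$$\int\langle\Theta_{22}\rangle\,dy=-\frac1{4\pi}\int_0^\infty\kappa\,d\kappa\;{\rm Tr}\,(R\,\Pi\,\kappa\cosh u\,U)=-\frac{\partial E_{\rm ext}}{\partial b}.$$

Collecting the fluxes, and reading the coefficient of $\delta^{-3}$ from eq. (30), we find

$$\int_\delta^{a-\delta}p_{\rm ext}\,dx_1=\frac{2\gamma(3\pi/2)}{3\delta^3}+\frac{\partial E_{\rm ext}}{\partial b}+O(\delta^{1/3}).\tag{32}$$

The principle of virtual work thus holds for the finite part of the exterior force, and the divergent part is independent of $a$ and $b$. The energy determines only such finite parts, so its sign need not agree with that of the local force.

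## 6. Conclusions

We obtained the canonical and improved vacuum stress tensors outside any convex polygonal waveguide as convergent series, and the exterior energy as the determinant (1). The exterior always lowers the energy. For the square it changes the interior Dirichlet value by 1.5 to 2.2 per cent and the electromagnetic value by 3.9 to 6.2 per cent. The signs found from the interior modes of the square are thus the signs of its complete self-energy. For Dirichlet walls the local force points inward everywhere, and its edge divergence is strengthened by the exterior.

The series (18) is exact, but we evaluated only its first term in closed form and bounded the rest. The intervals in eq. (27) can be narrowed by computing further terms. As with all self-energies of ideal boundaries, the perimeter and edge terms removed in section 2 would depend on the material of a real wall. Non-convex cross sections and closed boxes are not covered by our decomposition.
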